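# A short proof of the dimension formula for exceptional times of dynamical random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Levin and Méndez-Hernández computed the Hausdorff dimension of the set of times at which a dynamical Gaussian walk exceeds a given envelope infinitely often. We give a short, self-contained proof based on Doob's inequalities, one covariance bound, and translates of a deterministic Cantor set. The same estimates give their entropy bound for moderate deviations in a wider range. They also extend the dimension formula to increments with $2+\varepsilon$ moments, answering a question of those authors.

## 1. Introduction

Let $X_1(0),X_2(0),\dots$ be i.i.d. with law $\nu$. Each variable has its own independent rate-one Poisson clock, and is replaced by an independent copy whenever that clock rings. This gives stationary right-continuous processes $X_i(t)$ and the *dynamical walk* $S_n(t)=X_1(t)+\dots+X_n(t)$ of Benjamini, Häggström, Peres and Steif [1]. Until Section 6, $\nu$ is standard normal. We write $\varphi$ and $\bar\Phi$ for the standard normal density and upper tail.

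Let $H:\mathbb R_+\to\mathbb R_+$ be non-decreasing. We exclude the degenerate function $H\equiv0$, as is implicit in [3]. Define
$$\Lambda_H=\{t\in[0,1]: S_n(t)>H(n)\sqrt n\text{ for infinitely many }n\},$$
$$J_\zeta(H)=\int_1^\infty H(x)^\zeta\,\bar\Phi(H(x))\,\frac{dx}x,\qquad \delta(H)=\sup\{\zeta>0:J_\zeta(H)<\infty\},$$
with $\sup\varnothing=0$.

### Previous results

By Erdős's test [4], a fixed time lies in $\Lambda_H$ almost surely if and only if $J_2(H)=\infty$. Khoshnevisan, Levin and Méndez-Hernández [2] showed that $\Lambda_H$ is almost surely nonempty if and only if $J_4(H)=\infty$. The main theorem of their next paper [3, Theorem 1.1] states that, almost surely,
$$\dim_{\mathrm H}\Lambda_H=\min\Big(1,\frac{4-\delta(H)}2\Big),\tag{1}$$
where a negative value means that $\Lambda_H$ is empty.

Theirs is the only proof of (1) that I know. It uses:

- a uniform large-deviation theorem for the clocks [2, Theorem 2.1];
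- occupation-time estimates conditional on the clocks;
- a localization argument and a three-regime correlation analysis for suprema [2, Lemmas 8.3–8.7];
- entropy moments for the range of an independent stable process;
- a category argument, the capacity criterion for stable hitting probabilities, and Frostman's theorem.

### What is new

The main contribution is a short proof of (1), complete in Sections 2–4. We prove it in the following form. Here $\mathcal H^d$ is Hausdorff measure, and $\mathcal H^0$ is counting measure.

**Theorem 1.** *Let $0\le\alpha\le1$.*

*(a) If $J_{2+2\alpha}(H)<\infty$, then $\mathcal H^{1-\alpha}(\Lambda_H)=0$ almost surely.*

*(b) If $J_{2+2\alpha}(H)=\infty$, then $\mathcal H^{1-\alpha}(\Lambda_H)>0$ almost surely.*

The integral $J_\zeta(H)$ is finite for $0<\zeta<\delta(H)$ and infinite for $\zeta>\delta(H)$. So Theorem 1, applied to all rational $\alpha\in[0,1]$, gives (1). The case $\alpha=1$ reproves the test of [2]. It gives emptiness when $\delta(H)>4$, and decides whether the zero-dimensional set is empty when $\delta(H)=4$.

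Three observations replace the machinery listed above.

1. The process $e^tS_n(t)$ is a martingale in each parameter. The upper bound therefore needs no estimates on the clocks.
2. The covariances of single-time exceedances are summable over all scales at once. Chebyshev's inequality then gives infinitely many exceedances with probability one.
3. A set that meets almost every translate of an $\alpha$-dimensional Cantor set has dimension at least $1-\alpha$, by a direct covering bound. No potential theory is needed.

Section 5 derives the entropy estimate [3, Theorem 1.2], with absolute constants and in a wider range. Section 6 removes the normality assumption from (1), as asked in [3, Problem 9.1]. The invariance principle and recurrence theorem of [3] are separate results and are not treated here.

The individual tools are classical. Our blocking sequence is a variant of Erdős's [4], and applying Doob's inequality once in each parameter is Cairoli's device [5]. The normal covariance identity is Plackett's [6], and its use for extremes goes back to Berman [7]. Testing a limsup set against other sets by a category argument is as in [3, 8], where the test sets are random fractals. No result of [1, 2, 3] is used.

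Below, $c$ and $C$ are positive constants that may change from line to line. We use the standard bounds
$$\frac{\varphi(z)}{2z}\le\bar\Phi(z)\le\frac{\varphi(z)}z\qquad(z\ge1).\tag{2}$$
They imply that $z^\zeta\bar\Phi(z)$ decreases on $[2,\infty)$ whenever $\zeta\le4$. A set is *$r$-separated* if its distinct points are at distance at least $r$. The covariance of two events is the covariance of their indicators.

## 2. From the integral to a series

Suppose first that $H$ is bounded, so that every $J_\zeta(H)$ is infinite. For each fixed $t$ we have $\limsup_n S_n(t)/\sqrt n=\infty$ almost surely. By Fubini's theorem, $\Lambda_H$ has full Lebesgue measure almost surely, and Theorem 1 holds.

So assume $H(x)\to\infty$. We may also assume
$$H(x)\le G(x):=2\sqrt{\log\log(x+e)}.\tag{3}$$
Indeed, every $J_\zeta(G)$ is finite, so replacing $H$ by $\min(H,G)$ does not affect the convergence of $J_{2+2\alpha}$. Moreover $\Lambda_{\min(H,G)}=\Lambda_H\cup\Lambda_G$, and part (a) for $G$ itself, with $\alpha=1$, gives $\Lambda_G=\varnothing$ almost surely.

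Choose an integer $n_1$ such that $2\le H(x)\le\sqrt x$ for $x\ge n_1$. Define recursively
$$h_k=H(n_k),\qquad p_k=\bar\Phi(h_k),\qquad n_{k+1}=\lceil n_k(1+h_k^{-2})\rceil.$$
Then
$$\tfrac12h_k^{-2}\le\log(n_{k+1}/n_k)\le2h_k^{-2}.\tag{4}$$
On $[n_k,n_{k+1}]$, the function $H^{2+2\alpha}\bar\Phi(H)$ lies between $h_k^2h_{k+1}^{2\alpha}p_{k+1}$ and $h_k^{2+2\alpha}p_k$. Integrating against $dx/x$ and using (4), we obtain
$$J_{2+2\alpha}(H)<\infty\iff\sum_kh_k^{2\alpha}p_k<\infty.\tag{5}$$

## 3. The upper bound

**Lemma 2.** *For $z\ge1$ and $N\ge1$,*
$$\mathbb P\Big(\max_{n\le N}\ \sup_{0\le t\le z^{-2}}S_n(t)\ge(z-1/z)\sqrt N\Big)\le C\bar\Phi(z).$$

*Proof.* Put $r=z^{-2}$ and fix $q\in[2,3]$. (The value $q=2$ suffices until Section 6.)

Given the history up to time $s\le t$, the conditional mean of $X_i(t)$ is $e^{-(t-s)}X_i(s)$. Hence each $e^tS_n(t)$ is a martingale in $t$, and
$$Y_t=\max_{n\le N}\Big(\frac{e^tS_n(t)}{\sqrt N}-z+\frac2z\Big)_+^q$$
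is a right-continuous submartingale. On the event in the lemma, $\sup_{t\le r}Y_t\ge z^{-q}$.

Apply Doob's weak inequality in $t$, and then his $L^q$ inequality in $n$. With $Z=S_N(r)/\sqrt N$, the probability is at most
$$z^q\,\mathbb EY_r\le Cz^q\,\mathbb E(e^rZ-z+2/z)_+^q\le Cz^q\,\mathbb E(Z-z+3/z)_+^q.\tag{6}$$
The last step uses $e^{-r}(z-2/z)\ge z-3/z$.

Now $Z$ is standard normal, and $\varphi(z+v)\le\varphi(z)e^{-zv}$ for all real $v$. So the last expectation is at most
$$e^3\varphi(z)\int_0^\infty y^qe^{-zy}\,dy\le C\varphi(z)z^{-q-1},$$
and (2) finishes the proof. ∎

**Proof of Theorem 1(a).** For each $k$, cover $[0,1]$ by at most $2h_k^2$ intervals of length $h_k^{-2}$. *Mark* such an interval if it contains a time $t$ with $S_n(t)>H(n)\sqrt n$ for some $n\in[n_k,n_{k+1}]$. For these $n$, (4) gives
$$H(n)\sqrt n\ge h_k\sqrt{n_k}\ge(h_k-1/h_k)\sqrt{n_{k+1}}.$$
By Lemma 2 and stationarity, each interval is marked with probability at most $Cp_k$. Summing over all levels $k$ and using (5),
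$$\mathbb E\sum_{I\text{ marked}}|I|^{1-\alpha}\le C\sum_kh_k^{2\alpha}p_k<\infty.$$
For every $L$, the marked intervals of levels $k\ge L$ cover $\Lambda_H$. Hence $\mathcal H^{1-\alpha}(\Lambda_H)=0$ almost surely. When $\alpha=1$, only finitely many intervals are marked, so $\Lambda_H$ is empty. ∎

## 4. The lower bound

### One covariance estimate

**Lemma 3.** *Let $1\le m\le n$, $\ 1\le a\le b\le\sqrt n$, and $s,t\in[0,1]$. The events $A=\{S_m(s)>a\sqrt m\}$ and $B=\{S_n(t)>b\sqrt n\}$ satisfy*
$$\operatorname{Cov}(A,B)\le C\,\bar\Phi(a)\exp\Big(-cb\sqrt{\log(n/m)}-cb^2|t-s|\Big).$$

*Proof.* First let $(U,V)$ be a Gaussian pair with standard marginals and correlation $\rho\in[0,1]$. Write $\varphi_r$ for the density of such a pair with correlation $r$. Integrating the identity $\partial_r\varphi_r=\partial_x\partial_y\varphi_r$ gives Plackett's formula
$$\operatorname{Cov}(\{U>a\},\{V>b\})=\int_0^\rho\varphi_r(a,b)\,dr.$$
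Since $b-ra\ge(1-r)b$,
$$\varphi_r(a,b)=\frac{\varphi(a)}{\sqrt{1-r^2}}\,\varphi\Big(\frac{b-ra}{\sqrt{1-r^2}}\Big)\le\frac{\varphi(a)}{\sqrt{1-r}}\,e^{-(1-r)b^2/4}.$$
For $r<\rho$ this is at most $\varphi(a)e^{-(1-\rho)b^2/8}g(r)$, where $g(r)=(1-r)^{-1/2}e^{-(1-r)b^2/8}$. The function $g$ is increasing, so
$$\int_0^\rho g\le\rho\int_0^1g\le C\rho/b\le C\rho/a.$$
By (2),
$$\operatorname{Cov}(\{U>a\},\{V>b\})\le C\,\bar\Phi(a)\,\rho\,e^{-(1-\rho)b^2/8}.\tag{7}$$

Now put $u=\log(n/m)$ and $v=|t-s|$. Let $R$ count the indices $i\le n$ such that either $i>m$ or clock $i$ rings between $s$ and $t$. Given the clocks, $(S_m(s)/\sqrt m,\ S_n(t)/\sqrt n)$ is a pair as above, with
$$\rho=\frac{n-R}{\sqrt{mn}}.$$
Its marginals do not depend on the clocks, so $\operatorname{Cov}(A,B)$ is the expectation of the conditional covariance.

Since $n-R\le m$, we have both $\rho\le e^{-u/2}$ and $\rho\le\sqrt{1-R/n}\le1-R/(2n)$. Thus (7) yields
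$$\operatorname{Cov}(A,B)\le C\,\bar\Phi(a)\,e^{-u/2}\,\mathbb Ee^{-\lambda R},\qquad\lambda=\frac{b^2}{16n}\le1.$$
The variable $R$ is a sum of independent indicators, with mean
$$\mathbb ER=n(1-e^{-u-v})\ge\tfrac n4\big(\min(u,1)+v\big).$$
Therefore
$$\mathbb Ee^{-\lambda R}\le\exp\big(-(1-e^{-\lambda})\mathbb ER\big)\le\exp\Big(-\frac{b^2}{128}\big(\min(u,1)+v\big)\Big).$$
It remains to note that $u+b^2\min(u,1)\ge b\sqrt u-1$. For $u\le1$ this follows from $y^2\ge y-1$, and for $u>1$ from $u+b^2\ge2b\sqrt u$. ∎

**Lemma 4.** *Let $F_k\subset[0,1]$ be deterministic $h_k^{-2}$-separated sets with $\sum_k|F_k|p_k=\infty$. Then almost surely infinitely many of the events*
$$A_{k,t}=\{S_{n_k}(t)>h_k\sqrt{n_k}\},\qquad k\ge1,\ t\in F_k,$$
*occur.*

*Proof.* For $j\le k$, (4) gives $h_k^2\log(n_k/n_j)\ge(k-j)/2$. Separation gives $\sum_{t\in F_k}e^{-ch_k^2|t-s|}\le C$ for every $s$. By Lemma 3,
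$$\sum_{t\in F_k}\operatorname{Cov}(A_{j,s},A_{k,t})\le Cp_j\,e^{-c\sqrt{k-j}}.$$
Let $W_L$ count the events $A_{k,t}$ with $k\le L$ that occur. Summing the last bound over $s\in F_j$ and $j\le k\le L$ gives
$$\operatorname{Var}W_L\le C\sum_{j\le L}|F_j|p_j=C\,\mathbb EW_L.$$
By Chebyshev's inequality, $\mathbb P(W_L\le\frac12\mathbb EW_L)\le C/\mathbb EW_L\to0$. Since $W_L$ is non-decreasing, it tends to infinity almost surely. ∎

### Proof of Theorem 1(b)

**Step 1: a Cantor set.** Choose $D\subset\{2,3,\dots\}$ with $|D\cap[1,m]|=\alpha m+O(1)$. Let $K_m$ be the set of subset sums of $\{2^{-i}:i\in D,\ i\le m\}$. Put $Q=\bigcup_mK_m$, and let $K\subset[0,\frac12]$ be the closure of $Q$. Then $K_m$ is $2^{-m}$-separated, and
$$|K_m|\le C2^{\alpha m},\qquad K\subset K_m+[0,2^{-m}].\tag{8}$$
For each $y\in Q$ and $\eta>0$ we also have
$$|K_m\cap[y,y+\eta)|\ge c_{y,\eta}\,2^{\alpha m}\quad\text{for all large }m.\tag{9}$$
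To see this, fix $l$ with $y\in K_l$ and $2^{-l}\le\eta$, and choose the binary digits in $D\cap(l,m]$ freely.

**Step 2: $\Lambda_H$ meets almost every translate of $K$.** Fix $x\in[0,\frac12]$, and let $m_k=\lfloor\log_2h_k^2\rfloor$. By (5) and (9), Lemma 4 applies to the sets
$$F_k=x+\big(K_{m_k}\cap[y,y+\eta)\big).$$
So the following holds almost surely:

> $(*)$ For all $y\in Q$, rational $\eta>0$ and integers $N$, there are $y'\in Q\cap[y,y+\eta)$ and $n>N$ with $S_n(x+y')>H(n)\sqrt n$.

All quantifiers in $(*)$ range over countable sets, so $(*)$ is jointly measurable in $x$ and the sample point. By Fubini's theorem, almost surely $(*)$ holds for almost every $x\in[0,\frac12]$.

Fix such a sample point and such an $x$. We construct nested intervals $I_i=[y_i,y_i+\eta_i]$, with $y_i\in Q$ and $\eta_i>0$ rational, starting from $I_0=[0,\frac12]$.

Given $I_i$, property $(*)$ provides $y_{i+1}\in Q\cap[y_i,y_i+\eta_i)$ and $n>i$ with $S_n(x+y_{i+1})>H(n)\sqrt n$. By right-continuity, we can choose $\eta_{i+1}\le\eta_i/2$ so that $I_{i+1}\subset I_i$ and $S_n>H(n)\sqrt n$ throughout $x+I_{i+1}$.

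The common point $y=\lim y_i$ of these intervals lies in $K$, and $x+y\in\Lambda_H$. Thus, almost surely,
$$\text{the difference set }\Lambda_H-K\text{ contains almost every point of }[0,\tfrac12].\tag{10}$$

**Step 3: covering.** By (10), $\Lambda_H$ is nonempty, which settles the case $\alpha=1$.

Let $\alpha<1$. Given an interval $I$ with $0<|I|\le1$, choose $m$ with $2^{-m}\le|I|<2^{1-m}$. By (8), the set $I-K$ is covered by at most $C|I|^{-\alpha}$ intervals of length $2|I|$. It therefore has Lebesgue measure at most $C|I|^{1-\alpha}$.

By (10), every countable cover of $\Lambda_H$ by such intervals satisfies
$$\tfrac12\le C\sum_I|I|^{1-\alpha}.$$
Hence $\mathcal H^{1-\alpha}(\Lambda_H)>0$. This completes the proof of Theorem 1 and of (1). ∎

## 5. The entropy estimate

Let $\mathrm K_E(r)$ be the largest cardinality of an $r$-separated subset of $E$.

**Theorem 5.** *There are absolute constants $c,C>0$ such that, for all nonempty measurable $E\subset[0,1]$ and all $1\le z\le\sqrt n$,*
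$$c\,\mathrm K_E(z^{-2})\bar\Phi(z)\le\mathbb P\Big(\sup_{t\in E}S_n(t)\ge z\sqrt n\Big)\le C\,\mathrm K_E(z^{-2})\bar\Phi(z).$$

*Proof.* Let $F\subset E$ be $z^{-2}$-separated and of maximal cardinality. Then $E$ is covered by $2|F|$ intervals of length $z^{-2}$, and Lemma 2 gives the upper bound.

Let $W$ count the $t\in F$ with $S_n(t)>z\sqrt n$. Then
$$\mathbb EW=|F|\bar\Phi(z)\le(1+z^2)\bar\Phi(z)\le C.$$
Lemma 3, with $m=n$ and $a=b=z$, gives $\operatorname{Var}W\le C\,\mathbb EW$. Hence $\mathbb EW^2\le C\,\mathbb EW$, and
$$\mathbb P(W>0)\ge(\mathbb EW)^2/\mathbb EW^2\ge c\,\mathbb EW.\qquad∎$$

This contains [3, Theorem 1.2], which treats sequences $z_n=o(n^{1/4})$ with constants depending on the sequence. The finitely many $n$ with $z_n>\sqrt n$ affect only those constants.

## 6. Non-Gaussian increments

**Theorem 6.** *Theorem 1 and formula (1) hold for every $\nu$ with mean $0$, variance $1$ and a finite absolute moment of order $2+\varepsilon$ for some $\varepsilon>0$. In particular, they hold for $\pm1$ increments.*

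*Proof.* Assume $\varepsilon\le1$, put $q=2+\varepsilon$, and allow constants to depend on $\nu$. Normality was used only to estimate the last term of (6), in Lemma 3, and in the identity $\mathbb P(A_{k,t})=p_k$. We show that each survives with a polynomially small error. Such errors will be harmless because, by (2), (3) and (4),
$$k,\ h_k\text{ and }1/p_k\text{ are all }O\big((\log n_k)^3\big).\tag{11}$$

We use Lindeberg's replacement bound [9]. Let $(\xi_i)$ and $(\xi_i')$ be finite sequences of independent centered vectors in $\mathbb R$ or $\mathbb R^2$, where $\xi_i$ and $\xi_i'$ have the same covariance matrix. If the Hessian of $f$ is $\varepsilon$-Hölder with constant $M$, then
$$\Big|\mathbb Ef\Big(\sum_i\xi_i\Big)-\mathbb Ef\Big(\sum_i\xi_i'\Big)\Big|\le CM\sum_i\big(\mathbb E|\xi_i|^q+\mathbb E|\xi_i'|^q\big).\tag{12}$$
This follows by replacing the summands one at a time and using Taylor's formula to second order.

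**Upper bound.** Apply (12) in (6) to $f(x)=(x-z+3/z)_+^q$, for which $M\le6$. Lemma 2 then holds with an additional term $Cz^3N^{-\varepsilon/2}$. For $z=h_k$ and $N=n_{k+1}$, this term is $O(p_k)$ by (11). So the proof of part (a) is unchanged.

**Lower bound.** For $A$ and $B$ as in Lemma 3, take
$$\xi_i=\big(\mathbf 1_{\{i\le m\}}X_i(s)/\sqrt m,\ X_i(t)/\sqrt n\big),\qquad i\le n.$$
Define $\xi_i'$, $A'$ and $B'$ in the same way from the Gaussian dynamical walk. The covariance matrices match, because $\mathbb EX_i(s)X_i(t)=e^{-|t-s|}$ for both walks. The sum on the right of (12) is $O(m^{-\varepsilon/2})$.

For $0<w\le1$, sandwich the indicator of $(a,\infty)\times(b,\infty)$ between two smooth functions that have $M\le Cw^{-3}$ and agree outside the strips $|x-a|\le w$ and $|y-b|\le w$. For the Gaussian walk these strips have probability $O(w)$. Taking $w=m^{-\varepsilon/8}$ gives
$$|\mathbb P(A\cap B)-\mathbb P(A'\cap B')|\le Cm^{-\varepsilon/8},\tag{13}$$
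uniformly over all real $a,b$. As a special case,
$$\sup_{b\in\mathbb R}\big|\mathbb P(S_n(t)>b\sqrt n)-\bar\Phi(b)\big|\le Cn^{-\varepsilon/8}.\tag{14}$$

If $m\ge\sqrt n$, then (13) and (14) show that $\operatorname{Cov}(A,B)\le\operatorname{Cov}(A',B')+Cn^{-\varepsilon/16}$.

If $m<\sqrt n$, use the event $\tilde B=\{S_n(t)-S_m(t)>b\sqrt n\}$, which is independent of $A$. By Chebyshev's inequality and (14),
$$\begin{aligned}\operatorname{Cov}(A,B)&\le\mathbb P(B\,\triangle\,\tilde B)\\&\le\mathbb P\big(|S_m(t)|>n^{3/8}\big)+\mathbb P\big(|S_n(t)/\sqrt n-b|\le n^{-1/8}\big)\le Cn^{-\varepsilon/8}.\end{aligned}$$

In both cases Lemma 3 holds with an additional term $Cn^{-\varepsilon/16}$. In Lemma 4 we have $|F_k|\le2h_k^2$. So the total error in the mean of $W_L$, and in the bound on its variance, is at most
$$C\sum_kk\,h_k^4\,n_k^{-\varepsilon/16}.$$
By (11), the terms of this series are $O(k^{-2})$. Thus $\mathbb EW_L\to\infty$ and $\operatorname{Var}W_L\le C\,\mathbb EW_L+C$. Lemma 4 follows, and the proof of part (b) is unchanged. ∎

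**Remark.** Problem 9.1 of [3] also asks whether the entropy estimate holds for all such $\nu$. In the full range $z_n=o(n^{1/4})$ it does not. Take a symmetric $\nu$ with a power-law tail, $E=\{0\}$ and $z_n=n^{1/5}$. Then
$$\mathbb P(S_n(0)\ge z_n\sqrt n)\ge\tfrac12\,\mathbb P(X_1(0)\ge n^{7/10}).$$
The right side decays polynomially, whereas $\bar\Phi(z_n)$ decays faster than every power of $n$.
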